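# THE BEHAVIOR OF THE UNIMODAL LEAST SQUARES ESTIMATOR NEAR THE MODE

Claude

*Autonomous unpublished manuscript*

We study the location $\hat m_n$ of the peak of the least squares fit to a unimodal regression function with a peak of order $s$. This estimator is known to converge at the optimal rate $n^{-1/(2s+1)}$ up to a logarithmic factor. We remove this factor for normal errors and for a class of sub-Gaussian errors, and show that the resulting rate is exact. For Laplace or logistic errors we prove that the optimal rate is not attained. The main step is to find, up to a bounded term, the largest reduction in the sum of squares that a spike at the mode can produce. This also shows that the total risk at a constant function is $(1+3\sqrt3)\log n-\frac92\log\log n+O(1)$ times the error variance.

**1. Introduction.** Many responses first rise and then fall, for instance as a function of dose, age or temperature, and the position of the peak is often the parameter of main interest. Least squares under a unimodality constraint estimates it without any tuning parameter [11] and can be computed in linear time [17]. Suppose that

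$$Y_i=f(x_i)+\varepsilon_i,\qquad 0\le x_1<\dots<x_n\le1,$$

where $f$ is unimodal with mode $m$. Let $\hat\theta$ minimize $\sum_i(Y_i-\theta_i)^2$ over all unimodal vectors $\theta$, and let $\hat m_n$ be a design point at which $\hat\theta$ is largest.

If $f(m)-f(x)$ is of order $|x-m|^s$ and the errors are normal, the minimax rate for estimating $m$ is $n^{-1/(2s+1)}$, which is $n^{-1/5}$ at a parabolic peak. Shoung and Zhang [15] proved that, for errors with exponential tails, $\hat m_n$ attains this rate almost surely up to a logarithmic factor. To our knowledge this is still the best result, and it has not been decided whether $\hat m_n$ is rate optimal. The same gap occurs for the inflection point of an S-shaped function [9]. Risk bounds for the fit as a whole were obtained in [5, 7, 10]. At a constant function they bound the expected sum of squared errors by a multiple of $\log n$, without identifying the constant. Recently, Baraud [4] showed that under heteroscedastic errors a single observation can capture the mode.

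The obstacle is that monotone estimators spike at a boundary. Kulikov and Lopuhaä [14] analyzed this for the Grenander estimator by applying the switching relation of Groeneboom [12] at distance $n^{-\alpha}$ from the boundary, for each $\alpha$. They found that beyond a critical value of $\alpha$ the drift disappears and the same limit arises on every scale. We carry their idea over to unimodal regression. Here every design point is a candidate for the boundary, and the sum of squares gained at a candidate adds up contributions from about $\log n$ scales. Near the mode this gain is much larger than the signal. To obtain the optimal rate, its maximum over the candidates must therefore be found with an error that stays bounded.

In this paper we find this maximum, and deduce for a class of errors containing the normal distribution that

$$(1.1)\qquad P\{n^{1/(2s+1)}|\hat m_n-m|>K\}\le C\exp(-cK^{2s+1}).$$

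The rate in (1.1) is exact. In contrast, for Laplace errors $n^{1/(2s+1)}|\hat m_n-m|$ tends to infinity in probability. Thus $\hat m_n$ is rate optimal in the normal model, but some loss is unavoidable in the generality of [15].

The gains at different candidates turn out to be correlated like the positions in a branching random walk. We treat them by the barrier and second moment method that originates with Bramson [6] and was developed in [2, 3]. Since there is no underlying tree, the required independence has to be obtained from the structure of concave majorants.

Section 2 expresses the least squares criterion through concave majorants. The spike is studied in Section 3 and the mode in Section 4. Section 5 treats errors with exponential tails. The lemmas of Sections 3–5 are proved in Section 6.

**2. Preliminaries.** For $0\le j\le n$, let $\mathcal K_j$ be the cone of vectors with $\theta_1\le\dots\le\theta_j$ and $\theta_{j+1}\ge\dots\ge\theta_n$. Let $\theta^j$ be the projection of $Y$ on $\mathcal K_j$, and put

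$$\Lambda(j)=\max_{\theta\in\mathcal K_j}\{2\langle\theta,Y\rangle-\|\theta\|^2\}=\|\theta^j\|^2 .$$

The union of these cones is the set of unimodal vectors. If $\hat m_n=x_{\hat\jmath}$, then $\hat\theta\in\mathcal K_{\hat\jmath}$, so that $\hat\jmath$ maximizes $\Lambda$. Define

$$M^Y_a(j)=\max_{0\le l\le j\le r\le n}\ \sum_{l<i\le r}(Y_i-a).$$

The switching relation, applied to both monotone pieces of $\theta^j$, states that $\{i:\theta^j_i>a\}$ is an interval $(l,r]$ attaining this maximum. Because $2\theta y-\theta^2=2\int_0^\theta(y-a)\,da$, it follows for any $a_*\le\min_iY_i$ that

$$(2.1)\qquad \Lambda(j)=2\int_{a_*}^\infty M_a^Y(j)\,da+\sum_i(2a_*Y_i-a_*^2),\qquad \|(\theta^j)_+\|^2=2\int_0^\infty M^Y_a(j)\,da .$$

We will split the first integral at a critical level. Below this level the drift of $f$ decides, and above it we can compare with pure noise.

Extend the errors to an i.i.d. sequence indexed by $\mathbb Z$, and write $S_r-S_l=\sum_{l<i\le r}\varepsilon_i$, with $S_0=0$. For an interval $I$ of integers and $j\in I$, let

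$$M_a^I(j)=\max\{S_r-S_l-a(r-l):\ l\le j\le r,\ l,r\in I\},\qquad \Omega(I)=\max_{l,r\in I}|S_r-S_l| .$$

For $I=\mathbb Z$ and $a>0$ we drop the superscript. Then $M_a(j)=M_a^-(j)+M_a^+(j)$, where $M_a^+(j)=\max_{r\ge j}\{S_r-S_j-a(r-j)\}$ and $M_a^-(j)$ is its analogue on the left. We need the following result of Abramson and Pitman ([1], Sections 4 and 5.1), which has its roots in [16].

THEOREM 2.1. *Suppose the errors have mean zero and a continuous distribution. The lengths $\ell$ and slopes $x>0$ of the faces of the least concave majorant of $(S_r)_{r\ge0}$ form a Poisson process with intensity $\ell^{-1}P(S_\ell/\ell\in dx)$.*

By the *faces at $j$* we mean those of the two independent walks $(S_{j+r}-S_j)_{r\ge0}$ and $(S_j-S_{j-r})_{r\ge0}$. They form a Poisson process with twice this intensity, and

$$(2.2)\qquad M_a(j)=\sum_{\text{faces}}\ell\,(x-a)_+ .$$

The interval attaining $M_a(j)$ consists of the faces with slope larger than $a$.

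To compare different $j$, we cut out a window $I=[l_0,r_0]$ and put $\tilde M_a=M_a^-(l_0)+M_a^+(r_0)$. The process $(\tilde M_a)_{a>0}$ has the law of $(M_a(0))_{a>0}$ and is independent of the errors in $(l_0,r_0]$. Splitting an interval at $l_0$ and $r_0$ shows that, for $j\in I$,

$$(2.3)\qquad -|S_{r_0}-S_{l_0}|-a(r_0-l_0)\le M_a(j)-\tilde M_a\le M_0^I(j)\le\Omega(I).$$

Throughout, $c$ and $C$ denote positive constants that may change from line to line. We also use Harris's inequality: two nonincreasing functions of independent random variables are nonnegatively correlated.

**3. Behavior of the spike.** We assume the following.

(C1) The errors are i.i.d. with a continuous distribution, mean zero and variance $\sigma^2$, and $Ee^{t\varepsilon_1}\le e^{\tau^2t^2/2}$ for all $t\in\mathbb R$, where $\tau^2<3\sigma^2/2$.

Normal and uniform errors satisfy (C1) with $\tau=\sigma$. In the proofs we take $\sigma=1$. By Doob's inequality,

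$$(3.1)\qquad P\{\Omega([l,r])>t\sqrt{r-l}\}\le2e^{-t^2/(8\tau^2)}.$$

Put $v=3\sqrt3$, $\mu(t)=vt-\frac92\log t$ and $a_i=e^{-i/2}$. For integers $T\ge1$ define

$$Q_T(j)=2\int_{a_T}^\infty M_a(j)\,da .$$

THEOREM 3.1. *Suppose* (C1) *holds with $\sigma=1$.*

(i) *If $J$ consists of at most $e^T$ consecutive integers, then for $y\ge0$,*

$$P\Big\{\max_{j\in J}Q_T(j)>\mu(T)+y\Big\}\le Ce^{-y/4}.$$

(ii) *If $I$ consists of $L\ge3$ consecutive integers, then for every integer $B\ge1$,*

$$P\Big\{\max_{j\in I}2\int_{\sqrt{B/L}}^\infty M^I_a(j)\,da<\mu(\log L)-v\log B-C\Big\}\le e^{-cB}.$$

THEOREM 3.2. *Suppose* (C1) *holds and $f$ is constant, and let $\mathcal R_n=\sigma^{-2}\sum_i(\hat\theta_i-f(x_i))^2$. Then*

$$E\mathcal R_n=(1+3\sqrt3)\log n-\tfrac92\log\log n+O(1),$$

*and $\{\mathcal R_n-(1+3\sqrt3)\log n\}/\sqrt{3\log n}$ converges in distribution to a standard normal variable.*

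REMARK 3.1. For normal errors with known variance, $\mathcal R_n$ differs by a $\chi^2_1$ variable from twice the log likelihood ratio for testing a constant mean against an umbrella alternative with unknown peak. Hence Theorem 3.2 also gives the null limit of that test.

We first organize the faces by scale. Give a face the weight $w=\ell x^2$. It belongs to *generation* $0$ if $x>1$, and to generation $i\ge1$ if $a_i<x\le a_{i-1}$. Fix $T$. For $0\le i\le T$, summing over the faces at $j$ of generation $i$, define

$$\xi_i=\sum\ell x^2,\qquad \eta_i=\sum\ell(x-a_T)^2\le\xi_i .$$

The pairs $(\xi_i,\eta_i)$ are independent. Put

$$X_i=\eta_{i+1}+\dots+\eta_T,\qquad h_i=1+\min(i,T-i),$$

and

$$D_0=Q_T(j),\qquad D_i=2\int_{a_T}^{a_i}M_a(j)\,da\quad(1\le i\le T).$$

We add the argument $j$ when needed, and write $\tilde D_i$ when $M_a(j)$ is replaced by $\tilde M_a$. By (2.2), $D_i=X_i+R_i$, where $R_i$ depends only on generations $0,\dots,i$. Since $(x-a_T)^2-(x-a_i)^2\le\min(x^2,2a_ix)$ for $x>a_i$,

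$$(3.2)\qquad 0\le R_i\le\sum_{k\le i}\min(1,2e^{-(i-k)/2})\,\xi_k .$$

Let $\lambda=1/3$ and $\kappa=\sqrt3-1=\lambda v-1$, and fix $\lambda'$ with $\lambda<\lambda'<1/(2\tau^2)$.

LEMMA 3.1. *Let $\nu_i$ and $\nu_i'$ be the intensities of the summands of $\xi_i$ and $\eta_i$, and let $\nu$ be the $\chi^2_1$ distribution. If $\phi(0)=0$ and $|\phi'(w)|\le Ce^{\lambda'w}$, then*

$$\int\phi\,d\nu_i=\int\phi\,d\nu+O(e^{-ci}),\qquad \int\phi\,d\nu_i'=\int\phi\,d\nu+O(e^{-ch_i}).$$

Thus each generation contributes roughly a Poisson(1) sum of $\chi_1^2$ variables, whose log moment generating function is $(1-2t)^{-1/2}-1$. Each generation also multiplies the number of candidates by $e$. The constant $v$ is the minimum of $(1-2t)^{-1/2}/t$, which is attained at $t=\lambda$.

Lemma 3.1 shows that $Ee^{\lambda'\xi_i}$ is bounded. With (3.2) and Jensen's inequality, it also gives

$$(3.3)\qquad \log Ee^{\lambda\eta_i}=\kappa+O(e^{-ch_i}),\qquad Ee^{\lambda'R_i}\le C,\qquad Ee^{\lambda D_i}\le Ce^{\kappa(T-i)}.$$

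Call $(b_k)$ a *Hölder sequence* if $b_0=0$ and $|b_k-b_l|\le A|k-l|^{1/4}$, for a fixed constant $A$. An example is $b_k^0=-\frac92(k/T)\log T$, $0\le k\le T$. With $\bar v=\mu(T)/T\in(0,v]$, and because $t^{-1}\log t$ decreases for $t\ge3$, we have

$$(3.4)\qquad vk+b_k^0=\bar vk,\qquad e^{-\lambda b_k^0}\le C(1+k)^{3/2}.$$

LEMMA 3.2. *Let $(b_k)$ be a Hölder sequence, $0\le q\le p\le T$, $k=p-q$, $x\ge0$ and $y\in\mathbb R$. Let $R\ge0$ be independent of $\eta_{q+1},\dots,\eta_p$, with $Ee^{\lambda'R}\le A$. Then the event*

$$X_i-X_p\le v(p-i)+b_{p-i}+x\ \ (q<i\le p),\qquad X_q-X_p+R\ge vk+b_k+y$$

*has probability at most $C(1+x+|y|)^3(1+k)^{-3/2}e^{-k-\lambda(b_k+y)}$. In particular, for $p=T$ this bound holds for the event*

$$D_i\le v(T-i)+b_{T-i}+x\ \ (q<i\le T),\qquad D_q\ge vk+b_k+y .$$

For the lower bound, let $\mathcal E(j)$ be the event that the faces at $j$ satisfy

$$X_0\ge\mu(T)-K,\qquad X_i\le\bar v(T-i)+K-h_i^{1/4}\quad\text{and}\quad\xi_i\le Kh_i^{1/8}\quad(0\le i\le T).$$

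LEMMA 3.3. *There are $K$ and $T_0$ such that the following holds for $T\ge T_0$.*

(i) $P(\mathcal E(j))\ge ce^{-T}$.

(ii) *If $1\le|j-j'|<e^T$ and $q=\lfloor\log|j-j'|\rfloor$, then $P(\mathcal E(j)\cap\mathcal E(j'))\le Ch_q^{-2}e^{-T-q}$.*

PROOF OF THEOREM 3.1. (i) Take $b_k=b_k^0+6\log h_k$ and $\beta_i=v(T-i)+b_{T-i}+y$, so that $\beta_0=\mu(T)+y$. On the event in question, there is a largest $q$ such that $D_q(j)>\beta_q$ for some $j\in J$. Since $D_T=0$, we have $k=T-q\ge1$.

For given $q$, divide $J$ into at most $Ce^k$ windows of at most $e^q$ points. For such a window $I$, let $\omega=e^{-q/2}\Omega(I)$. By (2.3),

$$|D_i(j)-\tilde D_i|\le2\omega+2\qquad(j\in I,\ i\ge q).$$

(For $q=0$ the window is a single point and the difference vanishes.) Hence, for one of the windows, $\tilde D_i\le\beta_i+2\omega+2$ for all $i>q$, and $\tilde D_q\ge\beta_q-2\omega-2$.

The variable $\omega$ is independent of the $\tilde D_i$ and satisfies (3.1). Conditioning on $\omega$ and using Lemma 3.2 and (3.4), we bound the probability for one window by $C(1+y)^3e^{-y/3}e^{-k}h_q^{-2}$. Summation over the windows and over $q$ proves (i).

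(ii) Let $T\ge T_0$, and let $Z$ count the events $\mathcal E(j)$ that occur among $\lfloor e^T\rfloor$ consecutive integers $j$. By Lemma 3.3, $EZ\ge c$ and $EZ^2\le EZ+C\sum_qh_q^{-2}\le EZ+C$. Therefore $P(Z>0)\ge(EZ)^2/EZ^2\ge c$.

On $\mathcal E(j)$ we have $Q_T(j)\ge\mu(T)-K$. Moreover, the faces with slope larger than $a_T$ have total length at most $\sum_{i\le T}e^i\xi_i\le Ce^T$. Hence there is a constant $C_0\ge1$ such that, for every interval $I'$ with at least $C_0e^T$ points,

$$P\Big\{\max_{j\in I'}2\int_{a_T}^\infty M_a^{I'}(j)\,da\ge\mu(T)-K\Big\}\ge c .$$

Choose $T=\lfloor\log(L/(2C_0B))\rfloor$. Then $I$ contains $B$ disjoint intervals of this kind, and the corresponding events are independent. Furthermore, $M_a^{I'}\le M_a^I$, $a_T\ge\sqrt{B/L}$ and $\mu(T)\ge\mu(\log L)-v\log B-C$. This proves (ii) if $T\ge T_0$. If $T<T_0$, the threshold in (ii) is negative for large $C$, and the event is empty. □

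PROOF OF THEOREM 3.2. We may take $f=0$, so that $\mathcal R_n=\max_j\|\theta^j\|^2$. As in (2.1), $\|(\theta^j)_-\|^2=G_j+G'_{n-j}$, where

$$G_j=2\int_0^\infty\max_{0\le r\le j}(-S_r-ar)\,da$$

and $G_j'$ is defined in the same way from $\varepsilon_n,\varepsilon_{n-1},\dots$. Both are nondecreasing in $j$.

Let $k=\lfloor n/3\rfloor$ and $T=\lceil\log(n+1)\rceil$. Let $W^+$ and $W^-$ be the maxima of $\|(\theta^j)_+\|^2$ over $[0,n]$ and over $[k,n-k]$. Then

$$W^-+G_k+G_k'\le\mathcal R_n\le W^++G_n+G_n' .$$

By (2.1), $W^-\le W^+\le\max_{0\le j\le n}Q_T(j)+2a_T\Omega([0,n])$. Theorem 3.1 and (3.1) therefore imply that $E|W^\pm-\mu(\log n)|\le C$.

Put $G^*=2\int_{a_T}^\infty\max_{r\ge0}(-S_r-ar)\,da$. The identity $E\max_{r\le j}(-S_r-ar)=\sum_{\ell\le j}\ell^{-1}E(-S_\ell-a\ell)_+$ (see [16]) gives, for $k\le j\le n$,

$$E|G_j-G^*|\le2a_TE\Omega([0,n])+\sum_{\ell>j}\ell^{-2}E(-S_\ell-a_T\ell)_+^2\le C .$$

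The same holds for $G'$. Hence $\mathcal R_n-\mu(\log n)-G_k-G_k'$ is bounded in $L_1$.

Now $G^*$ is a Poisson sum with intensity $\frac12\sum_{i\le T}\nu_i'$, taken for the errors $-\varepsilon_i$. By Lemma 3.1, its mean is $T/2+O(1)$, its variance is $3T/2+O(1)$, and the third moment of its intensity is $O(T)$. It is thus asymptotically normal (compare [13]). Since $G_k$ and $G_k'$ are independent, both assertions follow. □

**4. Behavior of the mode.** Let $s>0$, $N=n^{2s/(2s+1)}$ and $j_0=\#\{i:x_i\le m\}$. Our assumptions on $f$ and the design are the following.

(C2) The function $f$ is nondecreasing on $[0,m]$ and nonincreasing on $[m,1]$, and $c_1|x-m|^s\le f(m)-f(x)\le c_2|x-m|^s$ on $[0,1]$, where $0<c_1\le c_2$.

(C3) For some $c_3>0$, we have $c_3n\le j_0\le(1-c_3)n$, and $c_3|i-j_0|\le n|x_i-m|\le|i-j_0|/c_3$ whenever $|i-j_0|\ge\sqrt N$.

It suffices that the inequalities in (C2) hold near $m$. For $0<m<1$, the equispaced design satisfies (C3) when $n$ is large. A random design with a density bounded away from zero and infinity satisfies it with probability tending to one. If such a design is independent of the errors, our results apply conditionally on it.

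THEOREM 4.1. *Suppose* (C1)–(C3) *hold.*

(i) *For all sufficiently large $n$, inequality* (1.1) *holds for all $K>0$. The constants depend only on $\sigma,\tau,s,c_1,c_2$ and $c_3$.*

(ii) $\lim_{\delta\downarrow0}\limsup_{n\to\infty}P\{n^{1/(2s+1)}|\hat m_n-m|\le\delta\}=0$.

We may assume that $f(m)=0$. Write $f_i=f(x_i)$, $g(d)=(d/n)^s$ and $u=g(N)=N^{-1/2}$, and note that $d\,g(d)^2=(d/N)^{2s+1}$. By (C2) and (C3), there are constants $0<c_0\le C_1$ with

$$(4.1)\qquad -C_1g(|i-j_0|\vee N)\le f_i\le0,\qquad f_i\le-c_0g(|i-j_0|)\ \text{ if }|i-j_0|\ge N .$$

The critical level is $u$. Define

$$\Lambda^{\rm hi}(j)=2\int_u^\infty M_a^Y(j)\,da,\qquad\Lambda^{\rm lo}=\Lambda-\Lambda^{\rm hi}.$$

For a constant $\gamma_0\in(0,1]$, consider the event

$$\mathcal A_K=\{\Omega([j_0-d,j_0+d])\le\gamma_0\,d\,g(d)\text{ for all integers }d\ge KN\}.$$

Consider separately the ranges $2^rKN\le d<2^{r+1}KN$, $r\ge0$. Under (C1), (3.1) then gives $P(\mathcal A_K^c)\le C\exp(-cK^{2s+1})$. If the errors are only assumed to be centered with finite variance, Kolmogorov's inequality gives $P(\mathcal A_K^c)\le CK^{-2s-1}$.

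LEMMA 4.1. *Suppose* (C2) *and* (C3) *hold, and that the errors are i.i.d. and centered with finite variance. There are $\gamma_0$ and $K_0$ such that the following holds for large $n$.*

(i) *If $K\ge K_0$, $|j-j_0|\ge KN$ and $|j^*-j_0|\le N$, then on $\mathcal A_K$,*

$$\Lambda^{\rm lo}(j)-\Lambda^{\rm lo}(j^*)\le-c(|j-j_0|/N)^{2s+1}.$$

(ii) *For fixed $R$, $\max_{|j-j_0|\le RN}|\Lambda^{\rm lo}(j)-\Lambda^{\rm lo}(j_0)|=O_p(1)$.*

PROOF OF THEOREM 4.1. By (C3), it suffices to prove both statements for $|\hat\jmath-j_0|/N$. Let $T=\lceil\log N\rceil$. Since $Y_i\le\varepsilon_i$ and $u\ge a_T$, we have $\Lambda^{\rm hi}(j)\le Q_T(j)$ for every $j$.

On the other hand, for $j$ in $I=\{j:|j-j_0|\le N\}$, (4.1) gives

$$\Lambda^{\rm hi}(j)\ge2\int_{(1+C_1)u}^\infty M_a^I(j)\,da .$$

Let $B\ge3(1+C_1)^2$. By Theorem 3.1(ii), with probability at least $1-e^{-cB}$ there is a $j^*\in I$ with

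$$(4.2)\qquad\Lambda^{\rm hi}(j^*)\ge\mu(T)-v\log B-C .$$

(i) We may assume that $K$ is large. Take $B=\lceil K^{2s+1}\rceil$, and suppose that $\mathcal A_K$ and (4.2) occur. If $2^rKN\le|\hat\jmath-j_0|<2^{r+1}KN$ for some $r\ge0$, then $\Lambda(\hat\jmath)\ge\Lambda(j^*)$ and Lemma 4.1(i) imply that

$$Q_T(\hat\jmath)\ge\mu(T)+c(2^rK)^{2s+1}.$$

This range of indices is covered by $C2^rK$ intervals of at most $e^T$ points. By Theorem 3.1(i), its contribution to the probability is at most $C2^rK\exp\{-c(2^rK)^{2s+1}\}$. Summing over $r$ proves (i).

(ii) By (4.2) and Lemma 4.1(ii), $Q_T(\hat\jmath)\ge\mu(T)-O_p(1)$ on the event $\hat\jmath\in I$. Fix $k$, and let $J\subset I$ be an interval of at most $e^{T-k}$ points. Write $Q_T=Q_{T-k}+D_{T-k}$.

By Theorem 3.1(i), $\max_JQ_{T-k}\le\mu(T-k)+k/2$, except with probability $Ce^{-k/8}$. By (2.3), (3.1) and (3.3),

$$P\Big\{\max_JD_{T-k}>(v-1)k\Big\}\le Ce^{\kappa k-\lambda(v-1)k}=Ce^{-2k/3}.$$

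Outside these two events, $\max_JQ_T\le\mu(T)-k/2+o(1)$. Hence $\limsup_nP(\hat\jmath\in J)$ tends to zero as $k\to\infty$. □

**5. A comparison with exponential tails.** We now replace (C1) by the following condition, which holds for the Laplace and logistic distributions.

(C4) The errors are i.i.d. with mean zero, and $Ee^{t|\varepsilon_1|}<\infty$ for some $t>0$. For some $H>0$, we have $P(\varepsilon_1>x+t)\ge e^{-Ht}P(\varepsilon_1>x)$ for all $x\in\mathbb R$ and $t\ge0$.

Such a distribution is continuous, so that Theorem 2.1 still applies.

THEOREM 5.1. *Under* (C2)–(C4), *$n^{1/(2s+1)}|\hat m_n-m|\to\infty$ in probability.*

The reason is that the largest spike in a window now has unbounded fluctuations. Fix $K\ge1$ and an integer $B$, and let $d=\lceil KN\rceil$. For $0\le k\le B$, let $J_k\subset I_k$ be the intervals with center $j_0+5kd$ and radii $d$ and $2d$. The variables

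$$W_k=\max_{j\in J_k}2\int_0^\infty M_a^{I_k}(j)\,da$$

are i.i.d.

LEMMA 5.1. *Under* (C4), *$\sup_yP(y\le W_0\le y+t)\to0$ for every $t>0$.*

PROOF OF THEOREM 5.1. We first show that $\max_{J_k}\Lambda^{\rm hi}=W_k+O_p(1)$. Since $f_i\ge-Cu$ on $I_k$, we have $\max_{J_k}\Lambda^{\rm hi}\ge W_k-Cu\,\Omega(I_k)$, and $u\,\Omega(I_k)=O_p(1)$.

For the converse, recall that $\Lambda^{\rm hi}(j)\le2\int_u^\infty M_a(j)\,da$. Let $\bar a$ be the supremum of $|S_r-S_l|/(r-l)$ over intervals $[l,r]$ that meet $J_k$ and are not contained in $I_k$. Such intervals have length at least $d$, so Kolmogorov's inequality over dyadic ranges of lengths gives $\bar a=O_p(u)$. For $a>\bar a$ and $j\in J_k$ we have $M_a(j)=M_a^{I_k}(j)$. For $u\le a\le\bar a$, (2.3) gives $M_a(j)\le\tilde M_u+\Omega(I_k)$, which is $O_p(1/u)$ by the same dyadic argument. This proves the claim.

Together with Lemma 4.1(ii), it shows that $\hat\jmath\in J_0$ implies $W_0\ge\max_kW_k-O_p(1)$. By Lemma 5.1, $|W_0-W_k|\to\infty$ in probability for $k\ge1$. By symmetry it follows that $\limsup_nP(\hat\jmath\in J_0)\le1/(B+1)$. As $B$ and $K$ are arbitrary, the theorem follows. □

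REMARK 5.1. We have not determined the limit distribution of $n^{1/(2s+1)}(\hat m_n-m)$ under (C1), nor the exact rate under (C4). Sub-Gaussian errors that violate (C1) are not covered by either theorem.

**6. Proofs.**

PROOF OF LEMMA 3.1. Let $Z_\ell=S_\ell/\sqrt\ell$, so that $P(Z_\ell>z)\le e^{-z^2/(2\tau^2)}$. For $i\ge1$, Theorem 2.1 gives

$$\nu_i(w,\infty)=\sum_{\ell\ge we^{i-1}}\frac2\ell\,P\{Z_\ell>\sqrt w,\ \ell e^{-i}<Z_\ell^2\le\ell e^{1-i}\}.$$

The probability on the right is at most $\exp\{-\max(w,\ell e^{-i})/(2\tau^2)\}$. Grouping the terms by $we^{i+r-1}\le\ell<we^{i+r}$, $r\ge0$, we obtain $\nu_i(w,\infty)\le Ce^{-w/(2\tau^2)}$ for $w\ge1/2$. The same bound holds for $\nu$, because $\tau\ge1$.

By the Berry–Esseen theorem, replacing $Z_\ell$ by a standard normal variable $Z$ changes the sum by at most $C(we^i)^{-1/2}$. After this replacement it equals

$$2E\Big[1\{Z>\sqrt w\}\sum_{Z^2e^{i-1}\le\ell<Z^2e^i}\ell^{-1}\Big]=\nu(w,\infty)+O((we^i)^{-1/2}).$$

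Now write $\int\phi\,d(\nu_i-\nu)=\int\phi'(w)(\nu_i-\nu)(w,\infty)\,dw$. Use the last estimate for $w\le i/2$ and the tail bounds for $w>i/2$. Since $\lambda'<1/(2\tau^2)\le1/2$, the integral is $O(e^{-ci})$. For $i=0$ only boundedness is needed, which follows from $\nu_0(w,\infty)\le\sum_\ell(2/\ell)\exp\{-\max(w,\ell)/(2\tau^2)\}$.

Finally, in generation $i$ we have $0\le w-\ell(x-a_T)^2\le2we^{-(T-i)/2}$. Hence

$$\Big|\int\phi\,d(\nu_i-\nu_i')\Big|\le Ce^{-(T-i)/2}\int we^{\lambda'w}\,d\nu_i .$$

The last integral is bounded, by the first part with a slightly larger $\lambda'$. □

Let $\tilde P$ be the measure obtained by reweighting each generation under consideration by $e^{\lambda\eta_i}/Ee^{\lambda\eta_i}$. The generations remain independent. By Lemma 3.1, applied to $we^{\lambda w}$ and $w^2e^{\lambda w}$,

$$(6.1)\qquad\tilde E\eta_i=v+O(e^{-ch_i}),\qquad\widetilde{\rm Var}\,\eta_i=27\sqrt3+O(e^{-ch_i}),\qquad\tilde Ee^{c\xi_i}\le C .$$

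We need ballot estimates for such increments. For identically distributed increments, estimates of this type are known [2, 3]. The combination of Harris's inequality with optional stopping used below is taken from [8].

LEMMA 6.1. *Let $V_1,\dots,V_t$ be independent and centered, with $EV_k^8\le A$ and $\sum_k|{\rm Var}\,V_k-27\sqrt3|\le A$. Let $Z_k=V_1+\dots+V_k$, and let $(b_k)$ be a Hölder sequence. With constants depending only on $A$, the following holds.*

(i) *For $x,z\ge0$,*

$$P\{Z_k\le x+b_k\text{ for }k\le t,\ Z_t\ge x+b_t-z\}\le C(1+x)(1+z)^2(1+t)^{-3/2}.$$

(ii) *For $K$ and $t$ sufficiently large,*

$$P\{Z_k\le K+b_k\text{ for }k\le t,\ Z_t\ge b_t-K\}\ge ct^{-3/2}.$$

PROOF. Let $\zeta$ be the first $k$ with $Z_k>x+Ak^{1/4}$. For large $r\le t$ we have $E(Z_r)_-\ge c\sqrt r$. By Harris's inequality and optional stopping,

$$c\sqrt r\,P(\zeta>r)\le E[x+Ar^{1/4}-Z_r;\zeta>r]\le x+AE(\zeta\wedge r)^{1/4}+E[V_\zeta;\zeta\le r].$$

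Moreover, $V_\zeta\le\zeta^{1/4}+\sum_k(V_k-k^{1/4})_+$, and this sum has bounded expectation.

Put $G=\max_{r\le t}\sqrt r\,P(\zeta>r)$. For every $k_0\ge1$ we have $E(\zeta\wedge r)^{1/4}\le k_0^{1/4}+CGk_0^{-1/4}$. Hence $G\le C(1+x+k_0^{1/4}+Gk_0^{-1/4})$, and a large fixed $k_0$ yields $G\le C(1+x)$. Taking $k_0$ of order $(1+x)^2$ afterwards, we conclude that

$$(6.2)\qquad P(\zeta>r)\le\frac{C(1+x)}{\sqrt r},\qquad E(\zeta\wedge r)^{1/4}\le C\sqrt{1+x},\qquad E(\zeta\wedge r)\le C(1+x)\sqrt r .$$

(i) We may assume that $t$ is large. Let $r=\lfloor t/3\rfloor$. On the event in question, $Z_k\le x+Ak^{1/4}$ and $Z_{t-k}-Z_t\le z+Ak^{1/4}$ for $k\le r$. These two requirements are independent. By (6.2), their joint probability is at most $C(1+x)(1+z)/t$. Given the first and last $r$ increments, the sum of the remaining ones must lie in an interval of length $z$. By the Berry–Esseen theorem, this has probability at most $C(1+z)/\sqrt t$.

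(ii) Let $\zeta'\le\zeta$ be the first $k$ with $Z_k>x-Ak^{1/4}$. By optional stopping and (6.2),

$$E[x-Z_r;\zeta'>r]\ge x-AE(\zeta\wedge r)^{1/4}\ge x-C\sqrt{1+x}.$$

Fix $x$ so that the right-hand side is at least 1. Then also $P(\zeta'>r)\le C/\sqrt r$ and

$$E[(x-Z_r)^2;\zeta'>r]\le x^2+CE(\zeta\wedge r)\le C\sqrt r .$$

Hence, for suitable constants $0<c'<C'$, the values of $x-Z_r$ outside $[c'\sqrt r,C'\sqrt r]$ contribute at most $1/2$ to the first expectation. It follows that

$$P\{\zeta'>r,\ c'\sqrt r\le x-Z_r\le C'\sqrt r\}\ge c/\sqrt r .$$

Apply this with $r=\lfloor t/3\rfloor$ to the walks $Z_k$ and $Z_{t-k}-Z_t$, and condition on both events. For large $t$, both $Z_r$ and $\beta=b_t+Z_{t-r}-Z_t$ lie in $[-2C'\sqrt r,-\frac34c'\sqrt r]$. Suppose that between times $r$ and $t-r$ the walk stays below $-c'\sqrt r/4$, and that $|Z_{t-r}-\beta|\le K'$. Then $|Z_t-b_t|\le K'$, and the event in (ii) occurs with $K=K'+x$. It remains to show that this has conditional probability at least $c/\sqrt t$.

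Set aside the last $r'=\lfloor\delta^2r\rfloor$ steps of the middle part. By the invariance principle, with probability at least $c(\delta)$ the earlier steps keep the walk below $-c'\sqrt r/2$ and bring it within $\delta\sqrt r$ of $\beta$. By the Berry–Esseen theorem, the last $r'$ steps then end within $K'$ of $\beta$ with probability at least $cK'/\sqrt{r'}$. Here $K'$ is a large constant, and neither $c$ nor $K'$ depends on $\delta$.

If these steps end there and also take the walk above $-c'\sqrt r/4$, then one of their two halves contains a fluctuation of at least $c'\sqrt r/4$. Kolmogorov's inequality for that half and the Berry–Esseen theorem for the other bound the probability of this by $C\delta^2K'/\sqrt{r'}$. A small fixed $\delta$ completes the proof. □

PROOF OF LEMMA 3.2. Condition on $R$, and split the event according to the integer $z\ge0$ for which

$$z\le X_q-X_p+R-(vk+b_k+y)<z+1 .$$

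Reweight generations $q+1,\dots,p$. By (3.3) and $\lambda v=1+\kappa$, on the part with index $z$,

$$dP/d\tilde P\le Ce^{-k-\lambda(b_k+y)}e^{\lambda(R-z)} .$$

By (6.1), Lemma 6.1 applies under $\tilde P$ to the centered versions of $\eta_p,\dots,\eta_{q+1}$. Their partial sums differ from $X_i-X_p-v(p-i)$ by at most a constant. Raising the barrier by $|y|+z+C$, so that it also holds at the last step, we bound the $\tilde P$-probability of this part by

$$C(1+x+|y|+z+R)^3(1+k)^{-3/2}.$$

Summing over $z$ and integrating over $R$ proves the first statement. The second follows with $R=R_q$, since $X_T=0$ and $X_i\le D_i$. □

PROOF OF LEMMA 3.3. (i) Reweight generations $1,\dots,T$. On $\mathcal E(j)$ we have $X_0\le\mu(T)+K$, so that

$$P(\mathcal E(j))\ge ce^{\kappa T-\lambda\mu(T)}\tilde P(\mathcal E(j))=ce^{-T}T^{3/2}\tilde P(\mathcal E(j)).$$

By (6.1), for a large constant $K_1$ the event $\{\xi_i\le K_1h_i^{1/8}\text{ for all }i\le T\}$ has $\tilde P$-probability at least $1/2$. Conditioning on it preserves independence. It changes the mean and variance of $\eta_i$ by $O(\exp(-ch_i^{1/8}))$, which is summable. Lemma 6.1(ii), with $b_k=b_k^0+1-h_k^{1/4}$, now gives $\tilde P(\mathcal E(j))\ge cT^{-3/2}$ for a large $K\ge K_1$.

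(ii) Let $d=j'-j>0$ and $h=h_q$. By Lemma 3.2 and (3.4), $P(\mathcal E(j))\le Ce^{-T}$. This settles the case of bounded $q$. Otherwise put

$$\rho=\lceil\log h\rceil+\rho_0,\qquad p=q-\rho\ge1,\qquad d_0=\lfloor d/4\rfloor,\qquad\Delta=C_2h^{1/6},$$

where first $\rho_0$ and then $C_2$ are chosen large. We will cover $\mathcal E(j)\cap\mathcal E(j')$ by events that concern three disjoint sets of errors.

*The neighborhoods of $j$ and $j'$.* On $\mathcal E(j)$, let $y=\lfloor\bar v(T-p)-X_p\rfloor$. Then

$$(6.3)\qquad\max(-K,\,h^{1/4}-\Delta)\le y\le Ch^{9/8}.$$

The lower bound follows from the barrier at $p$. If $q\ge T/2$, the upper bound follows from $X_p\ge0$. If $q<T/2$, it follows from $y\le K+X_0-X_p\le K+\sum_{i\le p}\xi_i$.

Furthermore, the following event $F_y(j)$ occurs:

$$\xi_i\le Kh_i^{1/8}\quad\text{and}\quad X_i-X_p\le\bar v(p-i)+y+K+1\quad(0\le i\le p),\qquad X_0-X_p\ge\bar vp+y-K .$$

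By Lemma 3.2 and (3.4), $P(F_y(j))\le Ch^Ce^{-p-\lambda y}$ for $y$ in the range (6.3).

This event concerns only the faces with slope larger than $a_p$. It forces their total length to be at most

$$\sum_{i\le p}e^i\xi_i\le Ce^{q-\rho}(h+\rho)^{1/8}\le d_0 .$$

Split $F_y(j)$ according to the total lengths $l$ and $r$ of these faces on the left and on the right. Each part is the intersection of three independent events: one determined by the errors in $(j-l,j+r]$, and the events $\{M^-_{a_p}(j-l)=0\}$ and $\{M^+_{a_p}(j+r)=0\}$.

Relax the last two by imposing them over $d_0$ steps only, and take the union over $l$ and $r$. This gives an event $F_y^*(j)\supset F_y(j)$ determined by the errors in $(j-2d_0,j+2d_0]$. By Doob's inequality, and since $\rho_0$ is large,

$$P\{S_k>a_pk\text{ for some }k>d_0\}\le e^{-a_p^2d_0/(2\tau^2)}\le\tfrac12 .$$

Harris's inequality then shows that each relaxation at most doubles the probability. Hence $P(F_y^*(j))\le4P(F_y(j))$. The same applies at $j'$, with a value $y'$, and the two windows are disjoint.

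*The exterior.* Cut out $I=[l_0,r_0]=[j-2d_0,j'+2d_0]$, and put $\omega=e^{-q/2}|S_{r_0}-S_{l_0}|$. On $\mathcal E(j)$, (2.2) gives

$$M_0^I(j)\le M_{a_q}(j)+2a_qd\le\sum_{i\le q}e^{i/2}\xi_i+Ce^{q/2}\le Ce^{q/2}h^{1/8}.$$

Also, $X_p-X_q\le K\rho(h+\rho)^{1/8}$. By the upper bound in (2.3), we therefore have

$$(6.4)\qquad\tilde D_q\ge X_q-Ch^{1/8}\ge\bar v(T-q)-y-\Delta .$$

By (3.2), $R_i\le Ch_i^{1/8}\le h_i^{1/4}+C$ on $\mathcal E(j)$. The lower bound in (2.3) thus yields

$$(6.5)\qquad\tilde D_i\le\bar v(T-i)+C(1+\omega)\qquad(q<i\le T).$$

If $q\ge T/2$, we retain only (6.4), and use Markov's inequality with (3.3) and (3.4). If $q<T/2$ and $\omega\le h$, we retain (6.4) and (6.5) with $h$ in place of $\omega$, and use Lemma 3.2 with (3.4). In both cases we obtain an event that is determined by the errors outside $(l_0,r_0]$ and has probability at most

$$Ch^Ce^{-(T-q)+\lambda(y+\Delta)}.$$

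Multiply the probabilities of the three independent events, and sum over $y$ and $y'$ in the range (6.3). The factors $e^{\pm\lambda y}$ cancel, and the result is at most

$$Ch^Ce^{-T-q+2\rho}\exp\{\lambda(2\Delta-h^{1/4})\}\le Ch^{-2}e^{-T-q}.$$

There remains the case $q<T/2$ and $\omega>h$, in which $h=q+1$. Here we retain only (6.4), with $y$ at its upper bound, and (6.5). Since $\omega$ is independent of the exterior, Lemma 3.2 and (3.1) bound the probability by

$$Ce^{-(T-q)+Ch^{9/8}}E[(1+\omega)^3;\omega>h]\le Ce^{-T+q+Ch^{9/8}-ch^2}\le Ch^{-2}e^{-T-q}.\qquad\square$$

PROOF OF LEMMA 4.1. We work on $\mathcal A_K$. Let $d$ be an integer with $KN\le d\le n$, write $g=g(d)$, and let $|j-j_0|\le d$. Let $M_a^f$ be defined as $M_a^Y$, with $f_i$ in place of $Y_i$. Put $\Gamma=C_1+4/c_3$.

First suppose that $a\le-\Gamma g$, and let $(l,r)$ attain $M_a^Y(j)$. If $l>j_0-c_3d/4$, move $l$ to $j_0-\lfloor c_3d\rfloor\ge0$. This adds at least $c_3d/2$ points. By (4.1), it increases the sum by at least

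$$(\Gamma-C_1)g\,c_3d/2-\gamma_0dg>0,$$

which is impossible. The same argument applies to $r$. Hence $[l,r]$ contains every $j'$ with $|j'-j_0|\le c_3d/4$, and

$$(6.6)\qquad M_a^Y(j)\le M_a^Y(j')\qquad(a\le-\Gamma g,\ |j'-j_0|\le c_3d/4).$$

Next suppose that $-\Gamma g\le a\le u$. Choose an integer $\Gamma'\ge2$ with $c_0(\Gamma'/2)^s\ge2\Gamma$. Suppose that a maximizing interval for $M_a^Y(j)$ or $M_a^f(j)$ has $d'=r-j_0>\Gamma'd$. Its last $\lfloor d'/2\rfloor$ points lie to the right of $j$ and satisfy $f_i-a\le-c_0g(d'/2)/2$. Their total contribution is therefore at most $(\gamma_0-c_02^{-s}/6)\,d'g(d')$. For small $\gamma_0$ this is negative, a contradiction. The left endpoint is treated in the same way, so that

$$(6.7)\qquad|M_a^Y(j)-M_a^f(j)|\le\Omega([j_0-\Gamma'd,j_0+\Gamma'd])\le\gamma_0\Gamma'^{\,1+s}dg .$$

Because $(f_i)\in\mathcal K_{j_0}$, we have $M_a^f(j_0)=\sum_i(f_i-a)_+$. Extending the corresponding interval until it reaches $j$ gives

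$$(6.8)\qquad0\le M_a^f(j_0)-M_a^f(j)\le(C_1+1)|j-j_0|\,g .$$

For (ii), take $K\ge\max(K_0,R)$ and $d=\lceil8KN/c_3\rceil$. For $|j-j_0|\le RN$, the levels $a\le-\Gamma g$ contribute nothing to $\Lambda^{\rm lo}(j)-\Lambda^{\rm lo}(j_0)$, by (6.6) in both directions. By (6.7) and (6.8), the other levels contribute $O(dg^2)=O(K^{2s+1})$. Since $P(\mathcal A_K^c)\le CK^{-2s-1}$, this proves (ii).

For (i), take $d=|j-j_0|$, and suppose that $j>j_0$; the other case is symmetric. Put $\gamma=c_02^{-s}/3$, and choose $\delta\le1/2$ with $C_1\delta^s\le\gamma/2$. Let $-2\gamma g\le a\le-\gamma g$. For large $K_0$, (4.1) gives

$$f_i-a\le-\gamma g\ \text{ on }(j_0+d/2,j],\qquad f_i-a\ge\gamma g/2\ \text{ on }(j_0,j_0+\delta d].$$

An interval $(l,r]$ with $l\le j\le r$ contains the whole first set or misses the whole second set. Hence $M_a^f(j)\le M_a^f(j_0)-c'dg$ at these levels, where $c'$ does not depend on $\gamma_0$ or $K_0$.

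Integrating over $a$, and using (6.6)–(6.8) for $j$ and $j^*$, we find that

$$\Lambda^{\rm lo}(j)-\Lambda^{\rm lo}(j^*)\le\big\{-2\gamma c'+2(\Gamma+1)\big(2\gamma_0\Gamma'^{\,1+s}+(C_1+1)/K\big)\big\}\,dg^2 .$$

For small $\gamma_0$ and large $K_0$, this is at most $-\gamma c'(d/N)^{2s+1}$. □

PROOF OF LEMMA 5.1. Let $I_0=[l_0,r_0]$ and $J'=J_0\cup(J_0+1)$. For $i\in J'$, let $\theta^{(i)}$ be the projection of $(\varepsilon_k)_{l_0<k\le r_0}$ on the cone of nonnegative unimodal vectors that are largest at $i$. Put $W^{(i)}=\|\theta^{(i)}\|^2$. As in (2.1), $W_0=\max_{i\in J'}W^{(i)}$. As a function of the errors, $W^{(i)}$ has gradient $2\theta^{(i)}$.

Let $p_i$ be the positive part of the largest average of the errors over a subinterval of $(l_0,r_0]$ containing $i$. Every positive value of $\theta^{(k)}$ is the average of the errors over the interval on which it is taken, so that $\theta_i^{(k)}\le p_i$. The indicator of an interval containing $i$ belongs to the $i$th cone, so it has a nonpositive inner product with $\varepsilon-\theta^{(i)}$. This gives $\theta_i^{(i)}=p_i$. Consequently, $W^{(i)}-W^{(k)}$ is nondecreasing in $\varepsilon_i$ for every $k$.

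Fix $R\ge1$. Let $\mathcal W_i$ be the event that $i$ is the smallest maximizer of $k\mapsto W^{(k)}$ and that $p_i\ge R$. Given the other errors, $\mathcal W_i$ requires $\varepsilon_i$ to lie in a half-line that is unbounded above. On this half-line, $W_0$ increases with $\varepsilon_i$ at rate at least $2R$. The further requirement $y\le W_0\le y+t$ thus confines $\varepsilon_i$ to a subinterval of length at most $t/(2R)$. By (C4),

$$P(\mathcal W_i,\ y\le W_0\le y+t)\le\frac{Ht}{2R}\,P(\mathcal W_i).$$

The events $\mathcal W_i$ are disjoint, so these probabilities sum to at most $Ht/(2R)$.

If no $\mathcal W_i$ occurs, a maximizing vector is bounded by $R$, and hence

$$(6.9)\qquad W_0\le2u\,\Omega(I_0)+\max_{j\in J_0}2\int_u^RM_a(j)\,da .$$

A face contributes at most $\psi_\ell(x)=2\ell x\min(x,R)1\{x>u\}$ to the last term. By Chernoff's bound, $P(S_\ell/\ell>x)\le\exp\{-c_R\ell x\min(x,R)\}$ for $x>0$ and some $c_R>0$. With $\delta=c_R/8$, the Cauchy–Schwarz inequality gives

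$$E\exp\{\delta\psi_\ell(S_\ell/\ell)\}-1\le Ce^{-c_R\ell/(2N)} .$$

By Theorem 2.1, it follows that

$$\log E\exp\Big\{2\delta\int_u^RM_a(j)\,da\Big\}\le C\sum_\ell\ell^{-1}e^{-c_R\ell/(2N)}\le C\log N .$$

A union bound shows that the right-hand side of (6.9) is $O_p(\log N)$.

On the other hand, $W_0\ge\max_{i\in J_0}(\varepsilon_i)_+^2$. By (C4), this exceeds $(\log N)^2/(4H^2)$ with probability tending to one. Hence the probability that no $\mathcal W_i$ occurs tends to zero. Letting $R\to\infty$ proves the lemma. □

## REFERENCES

[1] Abramson, J. and Pitman, J. (2011). Concave majorants of random walks and related Poisson processes. *Combin. Probab. Comput.* **20** 651–682.

[2] Addario-Berry, L. and Reed, B. (2009). Minima in branching random walks. *Ann. Probab.* **37** 1044–1079.

[3] Aïdékon, E. and Shi, Z. (2010). Weak convergence for the minimal position in a branching random walk: A simple proof. *Period. Math. Hungar.* **61** 43–54.

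[4] Baraud, Y. (2026). Isotonic least squares is robust to heteroscedasticity, unimodal least squares is not. arXiv:2611.17082.

[5] Bellec, P. C. (2018). Sharp oracle inequalities for least squares estimators in shape restricted regression. *Ann. Statist.* **46** 745–780.

[6] Bramson, M. (1978). Maximal displacement of branching Brownian motion. *Comm. Pure Appl. Math.* **31** 531–581.

[7] Chatterjee, S. and Lafferty, J. (2019). Adaptive risk bounds in unimodal regression. *Bernoulli* **25** 1–25.

[8] Denisov, D., Sakhanenko, A. and Wachtel, V. (2018). First-passage times for random walks with nonidentically distributed increments. *Ann. Probab.* **46** 3313–3350.

[9] Feng, O. Y., Chen, Y., Han, Q., Carroll, R. J. and Samworth, R. J. (2022). Nonparametric, tuning-free estimation of S-shaped functions. *J. R. Stat. Soc. Ser. B* **84** 1324–1352.

[10] Flammarion, N., Mao, C. and Rigollet, P. (2019). Optimal rates of statistical seriation. *Bernoulli* **25** 623–653.

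[11] Frisén, M. (1986). Unimodal regression. *The Statistician* **35** 479–485.

[12] Groeneboom, P. (1985). Estimating a monotone density. In *Proc. Berkeley Conference in Honor of Jerzy Neyman and Jack Kiefer* **2** 539–555. Wadsworth, Belmont, CA.

[13] Groeneboom, P. and Pyke, R. (1983). Asymptotic normality of statistics based on the convex minorants of empirical distribution functions. *Ann. Probab.* **11** 328–345.

[14] Kulikov, V. N. and Lopuhaä, H. P. (2006). The behavior of the NPMLE of a decreasing density near the boundaries of the support. *Ann. Statist.* **34** 742–768.

[15] Shoung, J.-M. and Zhang, C.-H. (2001). Least squares estimators of the mode of a unimodal regression function. *Ann. Statist.* **29** 648–665.

[16] Spitzer, F. (1956). A combinatorial lemma and its application to probability theory. *Trans. Amer. Math. Soc.* **82** 323–339.

[17] Stout, Q. F. (2008). Unimodal regression via prefix isotonic regression. *Comput. Statist. Data Anal.* **53** 289–297.
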